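# Heisenberg-Limited Spin Squeezing Faster than the Inverse Gap in 2D Dipolar Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Uniform control fields can drive dipolar spin arrays to Heisenberg-limited squeezing, but the time required grows with the particle number $N$. In two dimensions, numerically optimized fields pass the two-axis-twisting benchmark $\xi^2\simeq3.9/N$ in a time linear in $N$. Gap-protected countertwisting is predicted to approach it in a time $N^{1/2}\ln N$, set by the inverse gap of the Heisenberg ferromagnet. In this work, we prove that this gap does not limit global control. For the periodic dipolar XX model, any $\eta>0$ and large $N$, two quadratures of a uniform transverse field produce $\xi^2\le(3+\eta)/N$ in a time at most $N^{5/11+\eta}$. An easy-plane anisotropy much larger than the gap stiffens the spin waves, and countertwisting acts as a counterdiabatic drive for the collective spin. The proof treats the exact many-body evolution, through a rotor/spin-wave separation with controlled errors.

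*Introduction*—Spin-squeezed states [1,2] raise the phase sensitivity of $N$ spins above the standard quantum limit. With all-to-all couplings, one-axis twisting gives $\xi^2\sim N^{-2/3}$. Two-axis twisting (TAT) attains Heisenberg scaling, with a first minimum $\xi^2\simeq3.9/N$ [3,4].

In Rydberg arrays and other dipolar platforms [5], the couplings decay with distance and spin waves compete with the collective dynamics. Quenches [6,7] and twist-and-turn dynamics [8] still yield scalable squeezing, though short of Heisenberg scaling. An adiabatic ramp of a transverse field reaches that scaling in a time linear in $N$ [9].

Two recent studies are closest to ours. Li, Wu, and You [10] optimized a single transverse field for the 2D dipolar XX model within the rotor/spin-wave (RSW) approximation [11]. They passed the TAT benchmark at a time fitted by $Jt_{\rm TAT}=0.01N+0.22$. Koyluoglu *et al.* [3] protected weak countertwisting by the Heisenberg gap, which is of order $N^{-1/2}$. Their spin-wave analysis and semiclassical simulations approach the TAT value in a time $N^{1/2}\ln N$, and they asked whether this time can be shortened. Later extensions rely on the same protection [4,12]. Single-site addressing allows much faster entanglement generation [13], but it is a stronger resource than we use.

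In this work, we improve both the time exponent and the squeezing constant of Ref. [3] with the same resource, namely global pulses. We also prove that the result holds for the exact dynamics.

*Model and methods*—We place $N=L^2$ spins-1/2 on a periodic square lattice, with

$$H_{\rm lab}=-\sum_{i<j}J_{ij}(S_i^xS_j^x+S_i^yS_j^y)-h_x(t)S_x-h_y(t)S_y. \tag{1}$$

Here $J_{ij}=r_{ij}^{-3}$, $r_{ij}$ is the minimum-image distance, and $S_\mu=\sum_iS_i^\mu$. All spins initially point along $x$. The figure of merit is $\xi^2=N(\Delta S_{\perp,\min})^2/|\langle\mathbf S\rangle|^2$.

Let $H_0=\sum_{i<j}J_{ij}(\frac14-\mathbf S_i\cdot\mathbf S_j)$ and $J_0=\sum_jJ_{ij}$. Fast global rotations [14] convert Eq. (1), with a constant time overhead, into

$$\begin{aligned}H={}&\Big(1+\frac{2g}{J_0}\Big)H_0-(h+h_1)S_x\\&+\frac4{J_0}\sum_{i<j}J_{ij}\Big[gS_i^zS_j^z+\frac\gamma2(S_i^yS_j^z+S_i^zS_j^y)+\zeta S_i^yS_j^y\Big].\end{aligned}\tag{2}$$

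The anisotropy $g(t)$ and the field $h(t)$ determine a width $s$, the countertwisting strength $\gamma$, and a frequency $\nu$:

$$s^2=\frac{\sqrt{1+2g/h}}{2N},\qquad\gamma=\frac{\dot s}s,\qquad\nu=\sqrt{h(h+2g)}. \tag{3}$$

The counterterm $\zeta\propto\gamma^2$ is fixed in Sec. V of the Supplemental Material. The protocol uses two scales,

$$\delta=N^{-4/11-\eta},\qquad\lambda=N^{-5/11-\eta},\tag{4}$$

and has three stages.

1. Hold $h=\delta$. After waiting a time $1/\lambda$, raise $g$ from $0$ to $\delta$.
2. Keep $g=\delta$ from now on. Lower $h$ until $s$ is of order one.
3. Apply an $N$-independent number of weak pulses $h_1=O(\lambda/N)$ and changes of $s$, keeping $\nu\le\lambda$ and $s=O(1)$. End with constant controls.

All changes are smooth: the $n$th derivatives of $g/\delta$, $\ln s$ and $Nh_1/\lambda$ are $O(\lambda^n)$. The total duration is $O(\lambda^{-1}\ln N)$.

*Fast squeezing under periodic boundary condition*—Our central result is the following.

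**Theorem.** For every $\eta>0$ and all sufficiently large $N=L^2$, there are piecewise constant fields $h_x,h_y$ for which the exact evolution under Eq. (1) gives

$$\xi^2(T)\le\frac{3+\eta}N,\qquad T\le N^{5/11+\eta}.\tag{5}$$

The field amplitudes and the number of steps are polynomial in $N$.

We describe the mechanism here and give the proof in the Supplemental Material.

Let $\phi$ be the azimuth of the collective spin and $p=S_z=-i\partial_\phi$. Countertwisting generates the flow $\dot\phi=\gamma\sin\phi$, which leaves the coordinate $x=s^{-1}\tan(\phi/2)$ fixed. In this coordinate the rotor Hamiltonian becomes

$$H_R=\nu n_x-\tfrac N2h_1\cos\phi,\qquad n_x=\tfrac12(x^2-\partial_x^2-1).\tag{6}$$

During the first two stages the rotor therefore stays in its oscillator ground state while spreading around the equator. This is the ramp of Ref. [9] combined with counterdiabatic driving, which was studied for collective spins in Ref. [15].

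The third stage reshapes the wave packet toward $\cos^2(\phi/2)$, in the spirit of the pulsed preparation of extreme squeezed states [16]. This profile has $\langle p^2\rangle=1/3$ and $\langle\cos\phi\rangle=2/3$, so

$$N\xi^2\to\frac{4\langle p^2\rangle}{\langle\cos\phi\rangle^2}=3.\tag{7}$$

The speedup comes from the spin waves. Easy-plane dipolar magnets have a square-root dispersion [17], so the anisotropy raises the lowest spin-wave frequency from order $1/L$ to order $\Delta=\sqrt{\delta/L}$. A rate $\lambda$ with $1/L\ll\lambda\ll\Delta$ is then still adiabatic.

The price is a cloud of roughly $\delta^2N\gg1$ virtual spin waves, which rules out perturbation theory about the maximal-spin subspace. We describe the cloud by a Bogoliubov transformation built from spin operators, in analogy with work on dilute Bose gases [18]. Two energy errors remain. Hard-core corrections contribute $\delta^4N$, and the $\phi$-dependent zero-point energy that $\zeta$ does not cancel contributes $\lambda^4N/\delta$. Requiring both to be much smaller than $\lambda$ gives Eq. (4).

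*Conclusion*—We have shown that uniform fields take the 2D dipolar XX model past the TAT benchmark in a time polynomially shorter than the inverse Heisenberg gap.

The result is asymptotic, and we claim no advantage at present array sizes. It assumes periodic boundaries and noiseless, fast pulses. Unlike Ref. [10], it needs both field quadratures. We have not shown that the exponent $5/11$ is optimal. The same balance of errors would give $1/3$ if the hard-core corrections could be controlled up to $\delta\sim1$, which we have not proved. That extension and open boundaries are natural next steps.

# Supplemental Material

This supplement proves the theorem. Section I constructs the waveforms. Sections II and III develop estimates for hard-core spin waves. Sections IV and V separate the rotor from the spin waves, and Sec. VI compares the result with the exact dynamics. We take $0<\eta<1/50$. The duration is at most $N^{5/11+2\eta}$, which suffices because $\eta$ is arbitrary.

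## I. Control waveforms

### A. Pulse sequence

Write $Q[M]=\sum_{i<j}J_{ij}\mathbf S_i\cdot M\mathbf S_j$. Up to constants, $Q[\mathbb 1]=-H_0$, and a global rotation turns the XX interaction into $H_0+Q[\mathbf{ee}^T]$ for any unit vector $\mathbf e$.

Write the interaction in Eq. (2) as $H_0+Q[M']$, with $\|M'\|\lesssim\delta$, and set $c=2/(3-\operatorname{tr}M')$. The matrix $cM'+(1-c)\mathbb 1$ is positive and has unit trace. Cycling $\mathbf e$ through its eigenvectors, for times proportional to the eigenvalues, gives the average Hamiltonian $c(H_0+Q[M'])$. Small rotations supply the field term.

All interaction terms have norm $O(N)$. By the Trotter bound, polynomially many pulses of polynomial amplitude reproduce the evolution under $H$ within $N^{-10}$. The time overhead is $1/c\to3/2$. It is therefore enough to study Eq. (2).

### B. Shaping the rotor

The rotor starts in $\chi_G=\pi^{-1/4}e^{-x^2/2}$. As $N\to\infty$, Eq. (6) provides two gates in stage 3, with convergence in Schwartz space.

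- At $s$ of order one, $\nu/\lambda\to0$. A pulse of area $2\vartheta/N$ then multiplies the state by $e^{i\vartheta\cos\phi}$, where $\cos\phi=2/(1+s^2x^2)-1$.
- Lowering $s$ until $\nu=\lambda$, waiting, and returning gives $e^{-in_x\int\nu\,dt}$. A suitable wait of at most $2\pi/\lambda$ makes this the Fourier transform.

Differences in $s$ generate all phases that are polynomials in $(1+x^2)^{-1}$. These approximate every smooth, even, compactly supported phase. By truncation, the Schwartz closure of the reachable set is invariant under $e^{iv(x)}$ for every real, even, smooth $v$ with polynomially bounded derivatives.

We next use phases to transport the density, an idea from Ref. [19]. Let $G>0$ be smooth, even and normalized, with $G(y)=\chi_G(|y|+y_0)$ for large $|y|$. Define $X(y)$ by $\int_0^X\chi_G^2=\int_0^yG^2$. Then $G=\chi_G(X)\sqrt{X'}$, and $X$ is affine outside a compact set.

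Choose $v'=X^{-1}$. The function $v$ is even and uniformly convex, with bounded derivatives of order two and higher. Let $v^*$ be its Legendre transform. Stationary phase [20] gives

$$\frac{e^{iv^*(y)/\tau-i\pi/4}}{\sqrt{2\pi\tau}}\int e^{i[v(x)-xy]/\tau}\chi_G(x)\,dx\longrightarrow G(y)\qquad(\tau\to0)$$

in Schwartz space. The left side results from a phase, a Fourier transform and another phase, written in the variable $y=\tan(\phi/2)$ at final width $s=\tau$.

Such functions $G$ approximate every normalized, nonnegative, even, smooth profile of compact support. Those profiles in turn approximate $\cos^2(\phi/2)$ in $H^1(-\pi,\pi)$. Hence a finite, $N$-independent gate sequence achieves

$$4\langle p^2\rangle/\langle\cos\phi\rangle^2\le3+\eta/2.\tag{S1}$$

## II. Hard-core spin waves

Set $\kappa=\delta L$. Equation (4) implies

$$\delta^2\kappa^2=\lambda N^{-3\eta},\quad\frac{\lambda^3N}\delta=N^{-2\eta},\quad\frac\lambda\Delta\le N^{-\eta},\quad q_0:=\delta\kappa^{9/4}N^\eta\le N^{-5/88}.\tag{S2}$$

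Let $a_i=S_i^y+iS_i^z$, $n_i=a_i^\dagger a_i=\frac12-S_i^x$, and $\mathcal N=\sum_in_i$.

For an even kernel $f(r)$, write $f_{ij}=f(r_i-r_j)$, $f_k=\sum_rf(r)e^{-ik\cdot r}$, and $\|f\|^2=N^{-1}\sum_k|f_k|^2$. The kernel $f^\circ$ is $f$ with $f(0)$ replaced by zero. Products of kernels written without arguments are taken in momentum space. Define

$$C(f)=\sum_{i<j}f_{ij}a_i^\dagger a_j^\dagger,\qquad D(f)=\sum_{i,j}f_{ij}a_i^\dagger a_j,\qquad V=\sum_{i<j}J_{ij}n_in_j.$$

Then $H_0=D(\epsilon)-V\ge0$, where $\epsilon_k=\frac12\sum_rJ(r)(1-\cos k\cdot r)$. The terms with $|r|\lesssim1/|k|$ show that $\epsilon_k\gtrsim|k|$. Therefore

$$N^{-1}\sum_{k\ne0}\epsilon_k^{-1}\lesssim1,\qquad N^{-1}\sum_{k\ne0}\epsilon_k^{-2}\lesssim\ln N.\tag{S3}$$

Let $\bar J=J_0/(N-1)$. For $r\ne0$ set

$$J^\perp(r)=J(r)-\bar J,\qquad(\mathcal Lf)(r)=\sum_{r'\ne0}J(r-r')[f(r)-f(r')].$$

Both are defined to vanish at $r=0$.

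**Lemma 1.** One has $V\lesssim(1+\mathcal N)^7(H_0+1/N)$. The solution of $\mathcal Lw=J^\perp/J_0$ with $w(0)=\sum_rw(r)=0$ is bounded uniformly in $N$.

*Proof.* By Eq. (S3) and Cauchy–Schwarz, any function on the torus obeys $\max|f|^2\lesssim\|f\|^2/N+\langle f,\epsilon f\rangle$.

Suppose $f$ is defined only outside a set of $n$ sites. Extend it by its value at a nearest allowed site. This moves each site by at most $n$, has multiplicity at most $n+1$, and reduces $J$ by at most a factor $(1+2n)^3$. The same inequality thus holds for the Dirichlet form on the allowed sites, with a factor $(1+n)^5$. Applying it to each magnon with the others fixed, and summing, bounds $V$.

Since $J(r)\gtrsim L^{-3}$ and $w$ has zero mean, $\|w\|^2\lesssim L\langle w,\mathcal Lw\rangle$. The case $n=1$ then gives $\max|w|^2\lesssim\langle w,\mathcal Lw\rangle\le2\max|w|$. ∎

Define $u_k=2\epsilon_kw_k$. In real space, $u(r)=J^\perp(r)/J_0+J(r)w(r)$ for $r\ne0$, and $\sum_ru(r)=0$. Hence $u_0=0$, and $|u_k-1|\lesssim\epsilon_k$ for $k\ne0$.

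**Notation for estimates.** Operators act on $L^2(dx)\otimes(\mathbb C^2)^{\otimes N}$, and $\partial_t$ is taken at fixed $x$. Let $W=1+\mathcal N+n_x$. From now on, $X\prec y$ or $X=O(y)$ means that for all $l,n$ there is a constant $C$ with

$$\big\|W^l\,[(\lambda^{-1}\partial_t)^nX]\,W^{-C}\big\|\le C(\ln N)^Cy,$$

uniformly in time and in all labels. For vectors we omit $W^{-C}$. These bounds multiply.

For a function of $(t,\phi)$ it suffices to bound its derivatives in $\lambda t$ and $\phi$, with weights $1+\mathcal N$. Also $\sin\phi\prec s$ and $p\prec1/s\lesssim L$.

A family $X_i$ has *column size* $y$ if the map $\psi\mapsto(X_i\psi)_i$ and its adjoint are $\prec y$ in the $\ell^2$ norm. For families $X_{ij}$ we weight this norm by $J_{ij}$.

Finally, let

$$\Lambda=(H_0+\Delta\mathcal N+\lambda)^{1/2}.$$

We call $X$ *negligible* if $\Lambda^{-1}X\Lambda^{-1}\prec N^{-\eta}$. By Eq. (S2), the following are negligible:

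$$O(\delta^2\kappa^2),\qquad\Lambda\,O(\delta\kappa),\qquad O(\delta\kappa)\,\Lambda,\qquad\Lambda\,O(\delta)\,\Lambda.$$

By Lemma 1, the family $a_ia_j\Lambda^{-1}$ has column size $1$.

## III. Bogoliubov transformation

### A. Bosonic reference problem

Assume $\zeta\prec\lambda^2$, which is verified in Sec. V. Put

$$b=-g+\zeta\cos^2\phi+i\gamma\cos\phi.$$

Define $A_k^\pm=\epsilon_k+g+h\pm gu_k$, $\omega_k=\sqrt{A_k^+A_k^-}$, and $z_k^0=\sqrt{A_k^-/A_k^+}$. We choose

$$\theta_k=\theta_k^0+\frac{\gamma u_k\cos\phi}{\omega_k},\qquad\theta_k^0=\frac{\dot z_k^0}{2\omega_kz_k^0},\qquad z_k=z_k^0(1+i\theta_k),$$

$$\frac{\rho_k}{|\rho_k|}\tanh|\rho_k|=\frac{1-z_k}{1+z_k},\qquad B=C(\rho)-C(\rho)^\dagger.\tag{S4}$$

These definitions do not involve $\zeta$, and $\rho_0=0$.

Since $\delta\le g+h\le2\delta$, we have $\omega_k^2-\epsilon_k^2\ge\delta(\epsilon_k+h)$. For $k\neq0$, also $\omega_k^2\asymp(\epsilon_k+h)(\epsilon_k+\delta)$. It follows that $\Delta\lesssim\omega_k-\epsilon_k\le2\delta$ for all $k$. Consequently

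$$F:=H_0+D(\omega-\epsilon)\gtrsim\Lambda^2\quad\text{on }\mathcal N\ge1.\tag{S5}$$

Introduce $e_k=\delta/\sqrt{\epsilon_k(\epsilon_k+\delta)}$, with $e_0=1$, and the norm $\|f\|_*^2=N^{-1}\sum_k|f_k|^2(1+e_k)$. Equations (S3) and (S4) give

$$\delta\lesssim e_k\lesssim\sqrt\kappa,\quad\|e\|_*\prec\delta,\quad\theta_k\prec\frac{\lambda e_k}\delta,\quad\rho_k\prec\min(1,e_k),\quad e^{2|\rho_k|}\lesssim1+e_k.$$

Expanding Eq. (S4) for $\epsilon_k>\delta$ gives $\rho_k+bw_k\prec\delta^2/\epsilon_k^2$. For $\epsilon_k\le\delta$, each term obeys this bound separately. Summing over $k$,

$$\rho(r)=-bw(r)+O(\delta^2),\qquad\rho(r)\prec\delta,\qquad\rho(0)\prec\delta^2.\tag{S6}$$

For a moment, regard the $a_i$ as true bosons. Conjugate $D(\epsilon+g+h)+C(bu)+C(bu)^\dagger-i\partial_t$ by $e^{\sigma B}$, with $0\le\sigma\le1$. This replaces $g+h$ and $bu$ by the solutions $\alpha^\sigma$ and $\beta^\sigma$ of

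$$\partial_\sigma\alpha=2\operatorname{Re}(\bar\beta\rho),\qquad\partial_\sigma\beta=2(\epsilon+\alpha)\rho-i\dot\rho.\tag{S7}$$

The bounds on $\rho$ imply $\alpha_k^\sigma-g-h\prec\delta e_k$ and $\beta_k^\sigma\prec\delta(1+e_k)$.

To evaluate these at $\sigma=1$, use quadratures $\mathsf q,\mathsf p$ for each standing wave. Its Hamiltonian is

$$\tfrac12(A^-\mathsf q^2+A^+\mathsf p^2)+\tfrac12\gamma u\cos\phi\,\{\mathsf q,\mathsf p\}+\tfrac12\zeta u\cos^2\phi\,(\mathsf q^2-\mathsf p^2),$$

and $e^B$ maps its vacuum to the Gaussian $e^{-z\mathsf q^2/2}$. At $\zeta=0$, $|\beta^1|$ is the defect in the Riccati equation $i\dot z=A^+z^2-A^--2i\gamma uz\cos\phi$, divided by $2z^0$. Substitution gives $|\omega\theta^2+\dot\theta|/2$. The $\zeta$ term adds $O(\lambda^2(1+e_k))$, so

$$\beta_k^1\prec\lambda^2e_k/\delta.\tag{S8}$$

The quantity $\epsilon_k+\alpha_k^1$ is twice the expectation of the mode Hamiltonian minus $i\partial_t$ in this Gaussian:

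$$\epsilon_k+\alpha_k^1=\omega_k-\frac{\omega_k\theta_k^2}2+\zeta u_k\cos^2\phi\,\frac{1-|z_k|^2}{2z_k^0}+\partial_t\Theta_k,\tag{S9}$$

where $\Theta_k=\arg(1+z_k)-\theta_k/2$.

### B. Transformation of the spin operators

We return to spin operators and define

$$[X]_\sigma=e^{-\sigma B}Xe^{\sigma B},\qquad U=e^{-\frac i2\sum_k\Theta_k}\,e^B.$$

Write $a^+=a^\dagger$, $a^-=a$, $Y_i=Y_i^+=\sum_j\rho_{ij}^\circ a_j^\dagger$, and $Y_i^-=Y_i^\dagger$.

**Lemma 2.** One has $[a_i^\pm]_\sigma-a_i^\pm\prec\delta$ and $[\sum_jf_{ij}a_j^\pm]_\sigma\prec\|f\|_*$.

*Proof.* We first obtain a rough bound on the magnon number. Let $r=\max(1,\max_k|\rho_k^\circ|)$. On the $n$-magnon sector,

$$\sum_i\|Y_i\psi\|^2\le(N\|\rho^\circ\|^2+r^2n)\|\psi\|^2.$$

Hence $C(\rho)=\frac12\sum_ia_i^\dagger Y_i$ has norm at most $\frac r2(n+n_*)$ there, where $n_*=2+\kappa^2+N\|\rho^\circ\|^2$. Gronwall's inequality gives

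$$\|(\mathcal N+n_*)^le^{\sigma B}\psi\|\lesssim e^{2lr}\|(\mathcal N+n_*)^l\psi\|,\qquad e^{2r}\lesssim\sqrt\kappa.\tag{S10}$$

The exact commutator is $[a_i^\pm,B]=Y_i^\mp+\mathsf n_i^\pm$, with $\mathsf n_i^\pm=-2Y_i^\mp a_i^+a_i^-$. Let $\mathcal G(\sigma)$ be the propagator of the linear part. Then

$$[a]_\sigma=\mathcal G(\sigma)*a+\int_0^\sigma\mathcal G(\sigma-\sigma')*[\mathsf n]_{\sigma'}\,d\sigma'.\tag{S11}$$

Here $\|f\mathcal G\|\prec\|f\|_*$. The kernels $\mathcal G-1$ and $\rho^\circ\mathcal G$ have $\ell^2$ norm $\prec\delta$, and hence $\ell^1$ norm $\prec\kappa$.

Iterate Eq. (S11) starting from $\tau^\pm=a^\pm$. We claim that each iterate satisfies $\tau_i^\pm-a_i^\pm\prec\delta$ and $Y_i^\pm[\tau]\prec\delta$. If one iterate does, the map $\psi\mapsto(\tau_i^-\psi)_i$ is $\prec\kappa$. Thus $\mathsf n_i[\tau]\prec\delta$, and Cauchy–Schwarz gives $f*\mathsf n[\tau]\prec\|f\|\delta\kappa$. Since $\delta\kappa\le1$, the next iterate satisfies the claim.

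Next let $d$ and $y$ bound the errors of an iterate in $a_i^\pm$ and $Y_i^\pm$, measured by $\|\cdot\,W^{-C}\|$ without derivatives. With $a$ and $Y$ denoting the exact transformed operators, split the nonlinear error as

$$Ya^+(a^--\tau^-)+Y(a^+-\tau^+)\tau^-+(Y-Y[\tau])\tau^+\tau^-.$$

In the first two terms, Eq. (S10) lets us restrict $[\mathcal N]_\sigma$ to values below $\kappa^{5/2}N^\eta$, at a cost smaller than any power of $N$. Each is then at most $\delta\kappa^{5/4}N^\eta d$. The third term has $\ell^2$ norm over sites at most $\kappa y$, up to logarithms.

Up to logarithms and these tails, the new errors therefore obey

$$y'\lesssim q_0(d+y),\qquad d'\lesssim y+q_0d.$$

By Eq. (S2), finitely many iterations make both smaller than any prescribed power of $N$.

Each derivative of the exact operators is bounded by a fixed power of $N$, and $\mathcal N\le N$. Interpolation between derivatives thus extends this smallness to any given weight and derivative. So the exact operators inherit the bounds of the iterates. Equation (S11) then gives the second statement. ∎

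It follows that $[a_i]_\sigma$ has column size $\kappa$, that $[Y_i^\pm]_\sigma\prec\delta$, and that

$$[D(f)]_\sigma\prec\kappa^2\max_k|f_k|,\qquad[D(f)]_\sigma,\ [C(f)]_\sigma\prec\kappa L\|f\|_*.\tag{S12}$$

The same bounds hold for the adjoints. We also need the identity

$$[a_ia_j,B]=\rho_{ij}(1-2n_i)(1-2n_j)+(1-2n_j)Y_ja_i+(1-2n_i)Y_ia_j\qquad(i\ne j).\tag{S13}$$

Integrating it in $\sigma$ gives

$$[a_ia_j]_\sigma=a_ia_j+\sigma\rho_{ij}+R_{ij},\tag{S14}$$

where $R_{ij}$ has column size $\delta\kappa$. The constants $\rho_{ij}$ have column size $\kappa$. In particular, $[\mathcal N]_\sigma$, $[V]_\sigma$ and $[H_0]_\sigma$ are all $\prec\kappa^2$.

Finally, $\partial_\phi\rho_k=\sin\phi\,O(\lambda e_k/\delta)$ and $\partial_\phi\Theta_k=\sin\phi\,O(\lambda e_k^2/\delta)$. Set $p_*=\lambda\delta N$, so that $1\le p_*\le L$. Equation (S12) gives

$$\tilde p:=U^\dagger pU=p+\sin\phi\,O(p_*),\qquad\tilde p\prec L,\qquad\tilde p\sin\phi\prec p_*.\tag{S15}$$

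## IV. Rotor/spin-wave separation

Let $\hat a=N^{-1/2}\sum_ia_i$, and let $P$ project onto the kernel of $Z=\hat a^\dagger\hat a+\mathbb 1_{\mathcal N>N/4}$. Its range consists of highest-weight vectors along $x$, with total spin $S=N/2-\mathcal N\ge N/4$. The nonzero spectrum of $Z$ lies above $1/2$, and $P$ commutes with $\Lambda$.

The commutator $[\hat a,B]=-\rho(0)\hat a^\dagger-2N^{-1/2}\sum_ia_i^\dagger Y_ia_i$ gives $[\hat a]_1-\hat a\prec\delta^2\kappa$. By Eq. (S10), the transformed indicator in $Z$ is smaller than any power of $N$. Expand the resolvent of $[Z]_1$ on the circle of radius $1/4$ to sufficiently high finite order. This gives

$$\tilde P:=U^\dagger PU=P+O(\delta^2\kappa).\tag{S16}$$

For $v$ in the range of $P$, let $|S,m;v\rangle$ be the standard $S_z$ basis of its multiplet, with $|S,S;v\rangle=e^{i\pi S_y/2}v$. Define a partial isometry

$$\mathcal W:\ \frac{e^{im\phi}}{\sqrt{2\pi}}\otimes v\longmapsto|S,m;v\rangle,\qquad m\in\mathbb Z+N/2,$$

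which vanishes for $|m|>S$. We identify $L^2(-\pi,\pi)$ with $L^2(dx)$ unitarily. This identification absorbs the term $\frac\gamma2\{p,\sin\phi\}$ into $i\partial_t$.

We evaluate $H$ on states $\mathcal WPU\chi$ with $\chi\prec1$. On these states, all moments of $p/L$ and $\mathcal N/\kappa^2$ are bounded by powers of $\ln N$. Expansions in $p/N$ and $\mathcal N/N$ can therefore be truncated at fixed order, and the cutoff on $m$ ignored, with an error below $N^{-10}$. Every error size quoted below refers to the operator after conjugation by $U$.

The second line of Eq. (2) equals $Q[M]-\frac{4(g+\zeta)}{3J_0}H_0$ up to a constant, with $M$ traceless. Split

$$Q[M]=Q^\perp[M]+\tfrac{\bar J}2\,\mathbf S\cdot M\mathbf S,$$

where $Q^\perp$ has the couplings $J^\perp$.

**Collective terms.** We have $S_x+iS_y=e^{i\phi}[(S+\frac12)^2-(p+\frac12)^2]^{1/2}$. With Eq. (S15), this gives

$$S_x=(S+\tfrac12)\cos\phi-\frac{p^2}N+O\Big(\frac{p_*^2+\kappa^2}N\Big),\qquad S_y=\sin\phi\,[S+O(1)]+O(1/L).$$

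Therefore, up to a function of time and an error $O(\delta^2\kappa^2)$,

$$\begin{aligned}\tfrac{\bar J}2\,\mathbf S\cdot M\mathbf S-(h+h_1)S_x={}&\frac{2g+h}Np^2-\frac N2(h+h_1)\cos\phi+\frac\gamma2\{p,\sin\phi\}\\&+\Big(\frac{2g}3+h\Big)\mathcal N+\frac N2\zeta\sin^2\phi.\end{aligned}$$

By Eq. (3), the first two terms equal $H_R$, up to a function of time and an error $O(\nu s^2)=O(\delta/N)$. Conjugation by $U$ changes them by $O(\delta p_*^2/N)$. Both errors are negligible.

**Noncollective terms.** Write $Q^\perp[M]=\sum_\mu M_\mu T_\mu$ in rank-two spherical components along $z$. For our Hamiltonian $M_{-\mu}=M_\mu$. Let $T_q'$ be the components along $x$. The Wigner–Eckart theorem gives

$$\langle S+q,m+\mu;v'|T_\mu|S,m;v\rangle=c_{\mu q}\langle v'|T_q'|v\rangle,\qquad c_{\mu q}=\frac{\langle S\,m;2\,\mu|S+q,\,m+\mu\rangle}{\langle S\,S;2\,q|S+q,\,S+q\rangle}.$$

The explicit Clebsch–Gordan formulas show that $c_{\mu q}$ is analytic in $(m/S,1/S)$ near the origin. Its value at the origin is the rotation matrix element $d^{(2)}_{\mu q}(\pi/2)$ [21]. The leading term is thus $Pe^{i\phi S_z}Q^\perp[M]e^{-i\phi S_z}P$, where $S_z$ now acts on $v$.

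For $|q|\le1$, the operator $T_q'$ is built from $D(J^\perp)$, $\sum J_{ij}^\perp n_in_j$ and $\sum J_{ij}^\perp a_i^\dagger n_j$. It is therefore $O(\kappa^2)$. The correction to $c_{\mu q}$ is $O(1/L)$, so the error is $O(\delta\kappa^2/L)$.

For $|q|=2$, Eq. (S12) gives $T_q'=O(\delta N)$. The symmetry $c_{-\mu,q}(m)=c_{\mu q}(-m)$ makes the term linear in $p$ proportional to $\sin\mu\phi$. By Eq. (S15), the correction is then $O(p_*/N)$ and the error is $O(\delta^2p_*)$. Both errors are $O(\delta^2\kappa^2)$.

Let $M_\parallel=\frac4{J_0}[-\frac g3+\zeta(\sin^2\phi-\frac13)]$. Between the projectors $P$, the leading term is

$$M_\parallel\Big[\tfrac32V+\tfrac12H_0-\tfrac14J_0\mathcal N+O(\kappa^4/N)\Big]+\big[C(bJ^\perp/J_0)+{\rm H.c.}\big]+K_3,$$

$$K_3=b_3\sum_{i\ne j}J_{ij}(a_i^\dagger a_j^\dagger-\bar\rho_{ij})a_j+{\rm H.c.},\qquad b_3\prec\lambda.$$

We were free to insert the $\bar\rho_{ij}$ term because it is proportional to $\hat a$, and $\hat aP=0$.

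The terms $\zeta H_0$, $\zeta V$ and $\zeta\mathcal N$ are $O(\lambda^2\kappa^2)$. Collecting the rest, $H$ acts in the moving coordinate as $H_R+PKP$ plus negligible terms, where

$$K=K^0-\frac{2g}{J_0}V+K_3+\frac N2\zeta\sin^2\phi,\tag{S17}$$

$$K^0=H_0+(g+h)\mathcal N+\big[C(bJ^\perp/J_0)+{\rm H.c.}\big].$$

## V. Transformed spin-wave Hamiltonian

**Lemma 3.** There is a real function $\zeta(t)\prec\lambda^2$, proportional to $\gamma^2$, for which $U^\dagger(K-i\partial_t)U=F-i\partial_t$, up to a function of time and a negligible operator.

The proof occupies the next two subsections.

### A. Operator terms

Three commutators follow from $[a_i,C(\rho)]=(1-2n_i)Y_i$ and Eq. (S13):

$$[H_0,C(\rho)]=C(\mathcal L\rho)+\sum_{i<j}J_{ij}a_i^\dagger a_j^\dagger Y_{ij}(a_i-a_j),\tag{S18}$$

$$[D(\alpha),C(\rho)]=2C(\alpha\rho^\circ)-2\sum_ja_j^\dagger(\alpha*a^\dagger)_jY_ja_j,\tag{S19}$$

$$\begin{aligned}{}[C(f)^\dagger,C(\rho)]={}&\tfrac12\sum_k\bar f_k^\circ\rho_k^\circ+D(\bar f^\circ\rho^\circ)-2\sum_ia_i^\dagger Y_i(\bar f^\circ*a)_ia_i\\&-2\sum_{i\ne j}\bar f_{ij}\rho_{ij}n_i(1-n_j).\end{aligned}\tag{S20}$$

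Here $Y_{ij}=Y_i-Y_j+\rho_{ij}(a_i^\dagger-a_j^\dagger)$.

To account for the difference between $\mathcal L$ and $2\epsilon$, define

$$\ell^\sigma(r)=-J(r)[bw(r)+\sigma\rho(r)-\sigma\rho(0)]\qquad(r\ne0),$$

and fix $\ell^\sigma(0)$ by $\sum_r\ell^\sigma(r)=0$. Let $f^\sigma=\beta^\sigma+\ell^\sigma$. Equation (S7) gives

$$f^0=bJ^\perp/J_0,\qquad\partial_\sigma f=\mathcal L\rho+2\alpha\rho-i\dot\rho.$$

We have $f_k^\sigma\prec\delta(1+e_k)$. Evaluating the differential equation at $r=0$ gives $f^\sigma(0)\prec\delta^2$.

Now set

$$\mathcal K^\sigma=H_0+D(\alpha^\sigma)+C(f^\sigma)+C(f^\sigma)^\dagger+E^\sigma-i\partial_t,\qquad E^\sigma=\int_0^\sigma\operatorname{Re}\sum_k\bar f_k^{\sigma'}\rho_k\,d\sigma'.$$

Then $\mathcal K^0=K^0-i\partial_t$, and

$$\mathcal K^1-[\mathcal K^0]_1=\int_0^1\big[\partial_\sigma\mathcal K^\sigma-[\mathcal K^\sigma,B]\big]_{1-\sigma}\,d\sigma.$$

The bosonic parts of the commutators cancel in the integrand. What remains consists of the following terms and their adjoints.

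*Remainders of Eq. (S19).* The constant part $g+h$ of $\alpha$ has no remainder, since $[\mathcal N,C(\rho)]=2C(\rho)$. The rest of $\alpha$ has $\|\cdot\|_*\prec\delta^2$. Its quartic term, and the replacement of $\rho^\circ$ by $\rho$, each cost $O(\delta^3\kappa^2)$.

*Remainders of Eq. (S20).* The last two sums contain a factor $O(\delta^2)$ between $a_i^\dagger$ and $a_i$, so they cost $O(\delta^2\kappa^2)$. Restoring the values at $r=0$ changes the scalar by $O(N\delta^4)$ and the symbol of $D$ by $O(\delta^2e_k)$. By Eq. (S12), these also cost $O(\delta^2\kappa^2)$.

*Remainder of Eq. (S18).* The transformed family $Y_{ij}(a_i-a_j)$ has column size $\delta\kappa$. Insert the adjoint of Eq. (S14) for the transformed $a_i^\dagger a_j^\dagger$. Its first and third terms give $\Lambda O(\delta\kappa)+O(\delta^2\kappa^2)$. Its constant term gives a multiple of the transform of $\sum_{i<j}J_{ij}\bar\rho_{ij}Y_{ij}(a_i-a_j)$. This is an operator $D$ with symbol

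$$\sum_rJ(r)\bar\rho(r)\,[\rho_k^\circ+\rho(r)]\,(1-\cos k\cdot r)\prec\delta(\epsilon_ke_k+\delta)\lesssim\delta^2.$$

It too costs $O(\delta^2\kappa^2)$. Hence $[\mathcal K^0]_1-\mathcal K^1$ is negligible.

We next simplify $\mathcal K^1$. Equation (S9) gives $D(\alpha^1)=D(\omega-\epsilon)+O(\lambda^2/\Delta)$. Equation (S6) gives $\ell^1(r)\prec\delta^2J(r)$ for $r\ne0$, so $C(\ell^1)=\Lambda O(\delta\kappa)$. For the remaining pair term, use Cauchy–Schwarz in momentum space, $D(\epsilon)=H_0+V$, Lemma 1 and Eq. (S8):

$$C(\beta^1)^\dagger\Lambda^{-1}\prec\Big(\sum_{k\neq0}\frac{\lambda^4e_k^2}{\delta^2(\epsilon_k+\Delta)}\Big)^{1/2}\prec\lambda^2\sqrt{N/\delta}=\sqrt\lambda\,N^{-\eta}.$$

The adjoint obeys the same bound. Thus $\mathcal K^1=F+E^1-i\partial_t$ up to negligible terms.

Two operators in Eq. (S17) remain. Equation (S14) gives

$$[K_3]_1=\Lambda O(\lambda\kappa)+O(\lambda\kappa)\Lambda+O(\lambda\delta\kappa^2),$$

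which is negligible. The same equation shows that $g[V]_1$ equals $\frac{gN}2\sum_rJ(r)|\rho(r)|^2$ up to negligible terms.

### B. Zero-point energy and counterterm

The phase in $U$ cancels the total derivative in Eq. (S9). Up to a function of time, the remaining scalar is

$$E=\frac N2\zeta\sin^2\phi-\frac14\sum_k\omega_k\theta_k^2+\frac{\zeta\cos^2\phi}4\sum_ku_k\frac{1-|z_k|^2}{z_k^0}+NE_{\rm loc},$$

$$E_{\rm loc}=\operatorname{Re}\sum_r\bar\ell^{\,1/2}(r)\rho(r)-\frac g{J_0}\sum_rJ(r)|\rho(r)|^2.$$

The quantity $E_{\rm loc}$ is a quadratic form in $b$ and $\rho(r)$. It is invariant under complex conjugation and bounded by $C(|b|+\max_r|\rho(r)|)^2$.

Count $\theta_k$ and $\gamma$ as first order and $\zeta$ as second order. Reversing $\theta_k$ conjugates $\rho_k$, so only even orders occur in $E$. The Taylor coefficients of $\rho_k$ in $\theta_k$ are $\prec1$. By Eq. (S3), the envelope $\lambda e_k/\delta$ of $\theta_k$ has first four moments over $k\ne0$ bounded by

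$$\lambda,\qquad\lambda^2,\qquad\lambda^3/\delta,\qquad\lambda^4/\delta^2,$$

up to logarithms. Together with $\rho(r)\prec\delta$, this bounds all terms of fourth and higher order by $\lambda^4N/\delta=\lambda N^{-2\eta}$. They are negligible.

The zeroth-order terms, and those quadratic in $\theta^0$, do not depend on $\phi$.

The mixed second-order terms are proportional to $\cos\phi$. The protocol gives $\theta_k^0\prec\lambda h/\epsilon_k^2$, so their coefficient is $\prec\lambda^2\sqrt\kappa\,Nh$. Since $Nh(1-\cos\phi)\prec Nhs^2=\nu/2\lesssim\delta$, replacing $\cos\phi$ by $1$ costs only $O(\lambda^2\delta\sqrt\kappa)$.

All other second-order terms combine, up to a function of time, into

$$N\cos^2\phi\,[\gamma^2I_1(t)-\zeta I_2(t)].$$

The same bounds give $I_1\prec1$. Using $1/z_k^0-z_k^0=2gu_k/\omega_k$ gives $I_2=\frac12+O(\delta)$. We choose

$$\zeta=\gamma^2I_1/I_2.\tag{S21}$$

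This removes the remaining $\phi$ dependence and proves Lemma 3. ∎

### C. Removal of the projector

For $\alpha=\omega-\epsilon$ we have

$$\hat aD(\alpha)P=-2N^{-1/2}\sum_in_i(\alpha*a)_iP\prec\delta/L.$$

The gap of $Z$ then gives $[F,P]\prec\delta/L$. Equation (S16) gives $\Lambda\tilde P\Lambda^{-1}\prec1$, and likewise for its adjoint.

Let $\tilde{\mathcal K}=U^\dagger(K-i\partial_t)U$. These bounds and Lemma 3 show that $[\tilde{\mathcal K},\tilde P]$ is negligible. Moreover,

$$\tilde P\tilde{\mathcal K}\tilde P=\tilde P\big(\tilde{\mathcal K}+[\tilde{\mathcal K},\tilde P]\big).$$

Combine this with Sec. IV, and subtract a real function of time from $H$. For every $\chi\prec1$,

$$(i\partial_t-H)\,\mathcal WPU\chi=\mathcal WPU\,(i\partial_t-H_R-F-X)\chi,\tag{S22}$$

up to a vector of norm below $N^{-10}$, with $X$ negligible.

## VI. Comparison with the exact dynamics

Because $\|S_z^2\|=N^2/4$, an error $o(1)$ in the state would not control the squeezing. We therefore solve Eq. (S22) to high order by iteration, as is done for mean-field bosons in Ref. [22].

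Extend the controls as constants to $t\ge-1/\lambda$. Multiply $X$ by a smooth switch that vanishes near $t=-1/\lambda$ and equals one for $t\ge0$. Write $\mathcal D=i\partial_t-H_R-F$.

**Lemma 4.** Suppose $f$ vanishes near $t=-1/\lambda$ and $\Lambda^{-1}f\prec y$, with $y$ independent of time. Then there is a $\chi$, also vanishing there, with

$$\Lambda\chi\prec y,\qquad\Lambda^{-1}(\mathcal D\chi-f)\prec yN^{-\eta}.$$

*Proof.* On $\mathcal N\ge1$, take $\chi=-(F+\nu n_x)^{-1}f$. Equation (S5) bounds $\Lambda\chi$. The time derivatives obey the same bound, because Lemma 1 gives

$$\pm\partial_t^nF\lesssim\lambda^nD(\omega)=\lambda^n(F+V)\lesssim\lambda^n(1+\mathcal N)^7F.$$

The residual is $(i\partial_t+\frac N2h_1\cos\phi)\chi$. Since $\Lambda^2\ge\Delta$ on this sector, it gains a factor $\lambda/\Delta\le N^{-\eta}$.

On $\mathcal N=0$ we have $F=0$ and $\Lambda=\sqrt\lambda$. Solve the rotor equation exactly, with zero initial data. The field $h_1$ has total area of order $1/N$, so Gronwall's inequality bounds the propagator in every $n_x$-weighted norm. Time integration costs $\lambda^{-1}\ln N$, as required.

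Once $\nu\le\lambda$, the equation itself bounds the time derivatives. Before that, $h_1=0$ and $\nu(t')\gtrsim\nu(t)$ for $t'\le t$. For each level $n_x\ge1$, integrate Duhamel's formula by parts $l$ times. The boundary terms vary at rate $\lambda$. The remainder gains $(\lambda/\nu(t))^l$, which compensates for $l$ derivatives of its phase. As $l$ is arbitrary, the claim follows. ∎

Let $\chi_0$ be the rotor solution of Sec. I B, tensored with the magnon vacuum. Then $\mathcal D\chi_0=0$ and $\Lambda\chi_0\prec\sqrt\lambda$. Apply Lemma 4 to $X\chi_0$, and then to each new residual. Every step gains $N^{-\eta}$. After finitely many steps we obtain

$$\chi=\chi_0+O(N^{-\eta}),$$

and $\psi=\mathcal WPU\chi$ solves the Schrödinger equation for $t\ge0$ with a residual $\lesssim N^{-10}$.

**Initial state.** On $[0,1/\lambda]$ we have $U=1$, and $H=H_0-\delta S_x$ up to a constant. The coherent state is its unique ground state, with gap $\delta$.

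The $S_z$ amplitudes of the coherent state are square roots of binomial weights. By the de Moivre–Laplace theorem, its overlap with $\psi$ tends to one. Since $\psi$ varies at rate $\lambda$, the ground energy is at most of order $\lambda$ in modulus, up to logarithms. Hence $H\ge\delta/2$ on the orthogonal complement.

On that complement, iterate $\psi_\perp=H^{-1}(i\partial_t\psi_\perp-\text{residual})$. Each step gains $\lambda/\delta$, so $\|\psi_\perp(0)\|\le N^{-9}$. By unitarity, the exact state at time $T$ differs from $c\,\psi(T)$ by at most $N^{-8}$, for a constant with $|c|\to1$.

**Final squeezing.** At time $T$ the controls are constant, so $U$ does not depend on $\phi$, and $s$ is of order one. Equation (S16) and the representation of $S_x$ in Sec. IV give

$$\langle S_z^2\rangle=\langle p^2\rangle_{\chi_0}+o(1),\qquad\langle S_x\rangle=\tfrac N2\big[\langle\cos\phi\rangle_{\chi_0}+o(1)\big].$$

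The mean spin points along $x$, because $H$ commutes with $e^{i\pi S_x}$. Hence Eq. (S1) gives

$$N\xi^2\le\frac{N^2\langle S_z^2\rangle}{\langle S_x\rangle^2}\le3+\frac\eta2+o(1).$$

The pulse error of Sec. I A changes this by $o(1)$. This proves the theorem. ∎
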